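\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\per}{\operatorname{per}}
\newcommand{\exE}{ex_{\mathrm E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}

\title{On Eulerian digraphs without cycles of length $\ell$ modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as proved the conjecture of Burr and Erd\H{o}s that forbidding all cycle lengths in a residue class with an even member leaves a graph with only linearly many edges. Erd\H{o}s asked for the extremal number. We solve the corresponding problem for Eulerian digraphs up to an absolute constant factor, for every modulus $k$, every residue $\ell$ and all large orders $n$. The essential case is $\ell=0$, where the answer is neither linear nor quadratic. We show that an Eulerian digraph with maximum degree $\Delta\geqslant1$ and at least $\frac52n\sqrt{(k-1)\Delta}$ arcs has a directed cycle of length divisible by $k$. This is sharp up to the constant whenever $k-1\leqslant\Delta\leqslant n$ and $n\geqslant36k^2$, so the extremal number is $\Theta(\sqrt{k}\,n^{3/2})$. No assumption on the minimum degree is made. The proof rests on a Hadamard-type inequality for permanents, valid in every digraph without such a cycle. The same inequality shows that such a digraph has at most $(\eu(k-1))^n$ cycle factors.
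\end{abstract}

\section{Introduction}

All digraphs below are finite and have no loops or parallel arcs. Two opposite arcs are allowed and form a cycle of length $2$. Paths and cycles in digraphs are directed. We write $e(D)$ for the number of arcs of $D$. A digraph is \emph{Eulerian} if the indegree and the outdegree of each vertex agree. Their common value is the \emph{degree} of the vertex, and connectivity is not required. A cycle whose length is congruent to $\ell$ modulo $k$ is an \emph{$(\ell\bmod k)$-cycle}.

How many edges force an $(\ell\bmod k)$-cycle? For graphs, Burr and Erd\H{o}s \cite{Erd76} conjectured that $c_{\ell,k}\cdot n$ edges suffice, for some constant $c_{\ell,k}$, whenever $k\mathbb Z+\ell$ has an even member. Bollob\'as \cite{B77} proved this, and Verstra\"ete \cite{V00} showed that the least such constant is $O(k)$. Sudakov and Verstra\"ete \cite{SV17} found it up to an absolute factor, in terms of the Tur\'an number of $C_\ell$. Bai, Li, Pan and Zhang \cite{BLPZ} proved that $c_{1,3}=\frac53$, which completed the exact values for $k\leqslant4$. Bai, Grzesik, Li and Prorok \cite{BGLP} obtained $c_{0,k}$ and $c_{2,k}$ for all odd $k$.

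For digraphs some further hypothesis is needed, because a transitive tournament has no cycles at all. Large minimum outdegree is not enough either: Thomassen \cite{T85} constructed digraphs of arbitrarily large minimum outdegree without even cycles. The classical positive result also bounds the indegrees.

\begin{theorem}[Alon and Linial \cite{AL89}]\label{thm: AL}
A digraph with minimum outdegree $\delta$ and maximum indegree $\Delta$ has a $(0\bmod k)$-cycle if $\eu(\Delta\delta+1)(1-1/k)^\delta<1$.
\end{theorem}

Thus degree $O(k\log k)$ suffices in regular digraphs. For $k=2$, Friedland \cite{F89} showed that degree $7$ suffices, by comparing a permanent with a determinant. Sivashankar \cite{S26} recently carried this approach over to all $k$ and removed the logarithm for regular digraphs. He also treated Eulerian digraphs, under a condition relating their minimum and maximum degrees. His paper is the closest to the present one.

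These results all require a large minimum degree, whereas Erd\H{o}s's question assumes only that there are many edges. The natural directed setting for that question is the class of Eulerian digraphs, which contains every graph once each edge is replaced by two opposite arcs. Let $\exE(n,\ell,k)$ be the largest number of arcs in an $n$-vertex Eulerian digraph without $(\ell\bmod k)$-cycles. Let $\exE(n,\ell,k;\Delta)$ be the same maximum over digraphs with all degrees at most $\Delta$. Our main result is the following.

\begin{theorem}\label{thm: main}
Let $k\geqslant2$ and $\Delta\geqslant1$, and let $D$ be an $n$-vertex Eulerian digraph with all degrees at most $\Delta$. If
\[
e(D)\geqslant\frac52\,n\sqrt{(k-1)\Delta},
\]
then $D$ contains a $(0\bmod k)$-cycle.
\end{theorem}

For $d$-regular digraphs the condition reads $d\geqslant\frac{25}{4}(k-1)$, so the theorem contains Friedland's result and the linear bound of \cite{S26} for cycle lengths. The dependence on each of $n$, $k$ and $\Delta$ is correct.

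\begin{theorem}\label{thm: order}
Let $k\geqslant2$, $n\geqslant36k^2$ and $k-1\leqslant\Delta\leqslant n$. Then
\[
\frac1{32}\,n\sqrt{(k-1)\Delta}\leqslant\exE(n,0,k;\Delta)<\frac52\,n\sqrt{(k-1)\Delta}.
\]
In particular, $\exE(n,0,k)=\Theta(\sqrt{k}\,n^{3/2})$, with absolute implied constants.
\end{theorem}

So the Burr--Erd\H{o}s conjecture fails for Eulerian digraphs, and the correct exponent is $\frac32$ for every $k$. Earlier results give the upper bound only with a logarithmic loss. Indeed, by Theorem~\ref{thm: AL}, every subdigraph of a digraph without $(0\bmod k)$-cycles has a vertex of outdegree $O(k\log n)$. Such a digraph therefore becomes acyclic after the removal of $O(kn\log n)$ arcs. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} proved that an Eulerian digraph with $m$ arcs needs at least $m^2/(2n^2)$ removals, and so $m=O(\sqrt{k\log n}\,n^{3/2})$.

The other residues are much easier and can be handled by standard tools. We include them to complete Table~\ref{tab}.

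\begin{theorem}\label{thm: nonzero}
Let $k>\ell\geqslant1$, and let $q$ be the least positive divisor of $k$ that does not divide $\ell$. If $n$ is large enough in terms of $k$, then $n^2/(2q)\leqslant\exE(n,\ell,k)<7n^2/q$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{l|l}
\hline\hline
$\ell=0$, degrees at most $\Delta$, $k-1\leqslant\Delta\leqslant n$ & $\Theta(n\sqrt{k\Delta})$\\\hline
$\ell=0$ & $\Theta(\sqrt{k}\,n^{3/2})$\\\hline
$\ell\neq0$ & $\Theta(n^2/q)$\\\hline\hline
\end{tabular}
\caption{Extremal numbers for Eulerian digraphs of large order $n$.}\label{tab}
\end{table}

Theorem~\ref{thm: main} comes from an inequality that needs no degree hypothesis at all. A \emph{matrix on $D$} is a real matrix $M$, with rows and columns indexed by $V(D)$, in which $M_{uv}=0$ unless $u=v$ or $uv$ is an arc.

\begin{theorem}\label{thm: permanent}
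If a digraph $D$ has no $(0\bmod k)$-cycle, then every matrix $M$ on $D$ satisfies
\[
(\per M)^2\leqslant\prod_{u\in V(D)}\Bigl(M_{uu}^2+(k-1)\sum_{v\neq u}M_{uv}^2\Bigr).
\]
\end{theorem}

For $k=2$ this is Hadamard's inequality, used as in \cite{F89}. For larger $k$ we colour the vertices at random, as Alon and Linial did, and show that the permanent is the expected value of a determinant depending on the colouring. A second consequence is a counting bound, in which the base of the exponential is optimal up to a factor of $\eu^2$.

\begin{theorem}\label{thm: count}
An $n$-vertex digraph without $(0\bmod k)$-cycles has at most $(\eu(k-1))^n$ sets of pairwise vertex-disjoint cycles.
\end{theorem}

Section~\ref{section: pre} fixes the notation and collects the tools. Theorem~\ref{thm: permanent} is proved in Section~\ref{section: permanent}, and Theorems~\ref{thm: main} and \ref{thm: count} in Section~\ref{section: main}. Section~\ref{section: extremal} contains the constructions, the proofs of Theorems~\ref{thm: order} and \ref{thm: nonzero}, and two open problems.

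\section{Notations and preliminaries}\label{section: pre}

We write $V(D)$ and $A(D)$ for the vertex set and the arc set of $D$. The arc $uv$ has \emph{tail} $u$ and \emph{head} $v$, and $|C|$ is the length of a cycle $C$. The \emph{$s$-blow-up} of a digraph is obtained by replacing each vertex with $s$ copies, and each arc $uv$ with all arcs from the copies of $u$ to the copies of $v$. Logarithms are natural, and $0\log0=0$. Throughout, $k\geqslant2$ and
\[
\theta=k-1.
\]

It costs nothing to work with labels more general than lengths. Fix a set $K$ of $k$ colours. A \emph{$k$-labelling} of $D$ assigns a map $\varphi_{uv}\colon K\to K$ to each arc $uv$; such labellings of complete digraphs were studied in \cite{BBK}. An arc $uv$ is \emph{tight} under a colouring $c\colon V(D)\to K$ if
\[
c(u)=\varphi_{uv}(c(v)).
\]
Call the labelling \emph{free} if no colouring makes all arcs of some cycle tight.

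\begin{lemma}\label{lemma: free}
A digraph without $(0\bmod k)$-cycles has a free $k$-labelling.
\end{lemma}

\begin{proof}
Take $K=\mathbb Z_k$ and $\varphi_{uv}(x)=x+1$ for every arc. If all arcs of a cycle $C$ are tight and $v\in V(C)$, then $c(v)=c(v)+|C|$. Hence $k$ divides $|C|$.
\end{proof}

From now on $c$ is a random colouring, in which the vertices receive independent and uniformly distributed colours. For an arc $a$, let $t_a=1$ if $a$ is tight and $t_a=0$ otherwise.

\begin{lemma}\label{lemma: forest}
Let $D$ have a free $k$-labelling, and let $F\subseteq A(D)$ be a set of arcs with distinct tails. Then
\[
\E\prod_{a\in F}t_a=
\begin{cases}
k^{-|F|}, & \text{if $F$ contains no cycle},\\
0, & \text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The second case holds because the labelling is free. In the first case, order the vertices so that the head of each arc of $F$ precedes its tail, and reveal the colours in this order. A vertex $u$ is the tail of at most one arc $uv\in F$. When $u$ is reached, $c(v)$ is already known, and exactly one of the $k$ choices for $c(u)$ makes $uv$ tight.
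\end{proof}

Hadamard's inequality states that $(\det M)^2\leqslant\prod_u\sum_vM_{uv}^2$ for every real square matrix $M$. In the other direction we use a lower bound on permanents, which Gurvits derived from an inequality of Schrijver \cite{Sch98}.

\begin{lemma}[Gurvits {\cite[Theorem 2.2]{G11}}]\label{lemma: Gurvits}
Let $M$ be a nonnegative square matrix. Let $Q$ be a doubly stochastic matrix of the same order, with $Q_{uv}=0$ whenever $M_{uv}=0$. Then
\[
\log\per M\geqslant\sum_{Q_{uv}>0}\Bigl(Q_{uv}\log\frac{M_{uv}}{Q_{uv}}+(1-Q_{uv})\log(1-Q_{uv})\Bigr).
\]
\end{lemma}

We shall combine it with the elementary estimate
\begin{equation}\label{eq: elementary}
(1-x)\log(1-x)\geqslant-x\qquad(0\leqslant x\leqslant1).
\end{equation}

\section{Permanents and random determinants}\label{section: permanent}

In this section $D$ has a free $k$-labelling and $M$ is a matrix on $D$. Define a random matrix $M^c$ on $D$ by
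\[
M^c_{uu}=M_{uu}\quad(u\in V(D)),\qquad M^c_{uv}=(1-kt_{uv})M_{uv}\quad(uv\in A(D)).
\]
Each off-diagonal entry has mean zero. Around a cycle, however, the product of the random factors has a nonzero mean, which exactly cancels the sign of the cycle.

\begin{lemma}\label{lemma: mean}
$\E\det M^c=\per M$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $D$. The arcs of $C$ have distinct tails, and no proper subset of them contains a cycle. By Lemma~\ref{lemma: forest},
\[
\E\prod_{a\in A(C)}(1-kt_a)
=\sum_{F\subseteq A(C)}(-k)^{|F|}\,\E\prod_{a\in F}t_a
=\sum_{F\subsetneq A(C)}(-1)^{|F|}
=(-1)^{|C|-1}.
\]
The last step uses that the sum of $(-1)^{|F|}$ over all subsets of $A(C)$ is zero.

Now let $\sigma$ be a permutation of $V(D)$ with $\prod_uM_{u\sigma(u)}\neq0$. Its nontrivial cycles are vertex-disjoint cycles $C_1,\ldots,C_r$ of $D$. The products $\prod_{a\in A(C_i)}(1-kt_a)$ depend on the colours of disjoint sets of vertices, so they are independent. Therefore
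\[
\E\prod_uM^c_{u\sigma(u)}
=\prod_{i=1}^r(-1)^{|C_i|-1}\cdot\prod_uM_{u\sigma(u)}
=\operatorname{sgn}(\sigma)\prod_uM_{u\sigma(u)}.
\]
The two outer expressions also agree for all other permutations, since both vanish. Multiply by $\operatorname{sgn}(\sigma)$ and sum over $\sigma$.
\end{proof}

The rows of $M^c$ are not independent. Freeness of the labelling shows that their dependence can only help us.

\begin{lemma}\label{lemma: second moment}
$\displaystyle\E(\det M^c)^2\leqslant\prod_u\Bigl(M_{uu}^2+\theta\sum_{v\neq u}M_{uv}^2\Bigr)$.
\end{lemma}

\begin{proof}
Put $r_u=\sum_vM_{uv}^2$, where the sum includes $v=u$. Since $(1-kt)^2=1+k(k-2)t$ for $t\in\{0,1\}$, Hadamard's inequality gives
\[
(\det M^c)^2\leqslant\prod_u\Bigl(r_u+k(k-2)\sum_{v:\,uv\in A(D)}M_{uv}^2\,t_{uv}\Bigr).
\]
Expand the right-hand side. Each term is a nonnegative constant times $\prod_{a\in F}t_a$, where $F$ contains at most one arc from each factor. So the arcs of $F$ have distinct tails, and by Lemma~\ref{lemma: forest} this product has expectation at most $k^{-|F|}$. Hence the expectation of the right-hand side is at most its value with every $t_{uv}$ replaced by $1/k$. That value is
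\[
\prod_u\Bigl(r_u+(k-2)\sum_{v\neq u}M_{uv}^2\Bigr)=\prod_u\Bigl(M_{uu}^2+\theta\sum_{v\neq u}M_{uv}^2\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm: permanent}]
Choose a free $k$-labelling by Lemma~\ref{lemma: free}. By Lemma~\ref{lemma: mean},
\[
(\per M)^2=(\E\det M^c)^2\leqslant\E(\det M^c)^2,
\]
and Lemma~\ref{lemma: second moment} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: count}}\label{section: main}

In this section $D$ is an $n$-vertex digraph without $(0\bmod k)$-cycles. Given a doubly stochastic matrix $Q$ on $D$, define $\widehat Q$ by
\[
\widehat Q_{uu}=\sqrt{Q_{uu}},\qquad\widehat Q_{uv}=\sqrt{Q_{uv}/\theta}\quad(u\neq v).
\]
For $M=\widehat Q$, every factor on the right-hand side in Theorem~\ref{thm: permanent} is a row sum of $Q$. Hence
\begin{equation}\label{eq: at most one}
\per\widehat Q\leqslant1.
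\end{equation}
Both theorems follow from a suitable choice of $Q$.

A \emph{circulation} is a map $f\colon A(D)\to[0,\infty)$ such that, at each vertex $v$, the entering arcs and the leaving arcs have the same total value. This value is the \emph{load} of $v$.

\begin{lemma}\label{lemma: circulation}
Let $f$ be a circulation in $D$ whose loads $x_v$ are all at most $1$. Then
\[
\sum_{v}\Bigl(x_v\log x_v-\frac12(1-x_v)\log(1-x_v)-x_v\Bigr)\leqslant\frac12\sum_{a\in A(D)}f(a)\log\bigl(\theta f(a)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the matrix on $D$ with $Q_{vv}=1-x_v$ and $Q_{uv}=f(uv)$ for $uv\in A(D)$. It is doubly stochastic. Apply Lemma~\ref{lemma: Gurvits} to $\widehat Q$ and $Q$. The diagonal entry at $v$ contributes
\[
-\frac12(1-x_v)\log(1-x_v)+x_v\log x_v.
\]
By \eqref{eq: elementary}, an arc $a$ contributes at least
\[
-\frac12f(a)\log\bigl(\theta f(a)\bigr)-f(a).
\]
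By \eqref{eq: at most one}, the sum of all contributions is at most $0$. Since $\sum_af(a)=\sum_vx_v$, the lemma follows.
\end{proof}

A vertex of small load contributes only a small amount to the left-hand side. This is the reason why no minimum degree is needed.

\begin{proof}[\bf Proof of Theorem \ref{thm: main}]
Let $D$ be Eulerian, with all degrees at most $\Delta$ and with $e(D)=dn>0$. Assuming that $D$ has no $(0\bmod k)$-cycle, we show that $d<\frac52\sqrt{\theta\Delta}$.

Give every arc the value $\alpha=4/(5\Delta)$. As $D$ is Eulerian, this is a circulation. Its loads $x_v$ lie in $[0,\frac45]$, and their sum is $X=\alpha dn>0$.

The function $x\log x$ is convex, so
\[
\sum_vx_v\log x_v\geqslant X\log\frac Xn=X\log(\alpha d).
\]
The function $g(x)=-(1-x)\log(1-x)$ is concave, with $g(0)=0$ and $g(\frac45)=\frac15\log5$. Thus $g(x)\geqslant\frac x4\log5$ on $[0,\frac45]$, and
\[
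-\frac12\sum_v(1-x_v)\log(1-x_v)\geqslant\frac X8\log5.
\]
The right-hand side in Lemma~\ref{lemma: circulation} equals $\frac12X\log(\theta\alpha)$. Dividing by $X$, we obtain
\[
\log(\alpha d)+\frac18\log5-1\leqslant\frac12\log(\theta\alpha).
\]
Since $5^{3/4}<3.35$ and $\eu^2<7.39$, it follows that
\[
d^2\leqslant\frac{\eu^2\,\theta}{5^{1/4}\alpha}=\frac{5^{3/4}\eu^2}{4}\,\theta\Delta<\frac{25}{4}\,\theta\Delta.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm: count}]
Let $B$ be the identity matrix plus the adjacency matrix of $D$. Sets of pairwise vertex-disjoint cycles, including the empty set, correspond bijectively to permutations $\sigma$ with $\prod_uB_{u\sigma(u)}=1$. Their number is therefore $N=\per B$.

Let $Q$ be the average of the $N$ corresponding permutation matrices, and put $S=-\sum_{u,v}Q_{uv}\log Q_{uv}$. Lemma~\ref{lemma: Gurvits}, applied to $B$ and $Q$, gives with \eqref{eq: elementary} that
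\[
\log N\geqslant S-n.
\]
Next apply the inequality of arithmetic and geometric means to the terms of $\per\widehat Q$ given by these $N$ permutations. Together with \eqref{eq: at most one} and $\theta\geqslant1$, this yields
\[
0\geqslant\log\per\widehat Q\geqslant\log N+\sum_{Q_{uv}>0}Q_{uv}\log\widehat Q_{uv}\geqslant\log N-\frac S2-\frac n2\log\theta.
\]
Hence $2\log N\leqslant S+n\log\theta\leqslant\log N+n+n\log\theta$, that is, $N\leqslant(\eu\theta)^n$.
\end{proof}

\section{Extremal digraphs and concluding remarks}\label{section: extremal}

The construction sends all cycles through $k-1$ vertices of large degree. Between two visits to these vertices, a cycle runs along a long chain of complete bipartite digraphs. Blow-ups of Eulerian digraphs with a narrow bottleneck also serve as extremal examples in \cite{HMSSY}.

\begin{lemma}\label{lemma: construction}
Let $b\geqslant1$, and let $T\geqslant5$ be coprime to $k$. There is an Eulerian digraph without $(0\bmod k)$-cycles that has at most $2\theta b^2+T\theta b$ vertices, maximum degree $\theta b^2$, and $T\theta^2b^2$ arcs.
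\end{lemma}

\begin{proof}
Take disjoint sets $V_0,\ldots,V_{T-1}$ with
\[
|V_0|=1,\qquad|V_1|=|V_{T-1}|=b^2,\qquad|V_2|=\cdots=|V_{T-2}|=b.
\]
Define a digraph $H$ on their union by adding the following arcs:
\begin{itemize}
\item[(1)] all arcs from $V_{T-1}$ to $V_0$, from $V_0$ to $V_1$, and from $V_i$ to $V_{i+1}$ for $2\leqslant i\leqslant T-3$;
\item[(2)] one arc from each vertex of $V_1$ to $V_2$, so that each vertex of $V_2$ is the head of $b$ of them;
\item[(3)] one arc from $V_{T-2}$ to each vertex of $V_{T-1}$, so that each vertex of $V_{T-2}$ is the tail of $b$ of them.
\end{itemize}
Then $H$ is Eulerian. The degrees are $b^2$ in $V_0$, $1$ in $V_1\cup V_{T-1}$, and $b$ elsewhere. Exactly $b^2$ arcs lead from each set to the cyclically next one, so $e(H)=Tb^2$.

The $\theta$-blow-up $D$ of $H$ is Eulerian and has the stated parameters. A cycle of $D$ passes through the $T$ blown-up sets in cyclic order. Its length is therefore $jT$, where $j$ is the number of its vertices in the blow-up of $V_0$. Since $1\leqslant j\leqslant k-1$ and $T$ is coprime to $k$, this length is not divisible by $k$.
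\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm: order}]
The upper bound is Theorem~\ref{thm: main}. For the lower bound, put
\[
b=\max\Bigl\{1,\Bigl\lfloor\sqrt{\Delta/(4\theta)}\Bigr\rfloor\Bigr\},\qquad Y=\frac{n}{2\theta b}.
\]
Then $b\geqslant\frac14\sqrt{\Delta/\theta}$ and $\theta b^2\leqslant\max\{\theta,\Delta/4\}\leqslant\min\{\Delta,n/4\}$. In particular $\theta b\leqslant\frac12\sqrt{\theta n}$, and so
\[
Y\geqslant\sqrt{n/\theta}\geqslant\frac{6k}{\sqrt{k-1}}.
\]
It follows that $Y/4\geqslant3$ and $Y/4>\sqrt k$.

By Bertrand's postulate, each of the intervals $(Y/4,Y/2]$ and $(Y/2,Y]$ contains a prime. The product of these two primes exceeds $k$, so one of them, say $T$, does not divide $k$. Also $T\geqslant5$. The digraph of Lemma~\ref{lemma: construction} now has maximum degree at most $\Delta$, and at most $n/2+Y\theta b=n$ vertices. Its number of arcs is
\[
T\theta^2b^2>\frac Y4\,\theta^2b^2=\frac{n\theta b}{8}\geqslant\frac1{32}\,n\sqrt{\theta\Delta}.
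\]
Adding isolated vertices makes its order exactly $n$. The last assertion of the theorem is the case $\Delta=n$.
\end{proof}

These digraphs have no cycles of length $2$, so Theorem~\ref{thm: order} also holds for Eulerian oriented graphs. For the sharpness of Theorem~\ref{thm: count}, take the $\theta$-blow-up of a cycle whose length $T\geqslant2$ is coprime to $k$. It has $n=\theta T$ vertices, no $(0\bmod k)$-cycle, and $(\theta!)^T\geqslant(\theta/\eu)^n$ cycle factors.

For the nonzero residues we use three known results.
\begin{itemize}
\item[(a)] An $n$-vertex Eulerian digraph with $m>0$ arcs has a cycle of length at most $6n^2/m$ \cite[Corollary 1.3]{HMSSY}.
\item[(b)] For every $j\geqslant2$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If $n$ is large, an $n$-vertex digraph with $\varepsilon n^2$ arc-disjoint cycles of length $j$ has at least $\eta n^j$ cycles of length $j$. This is a case of the directed removal lemma \cite{AS04}.
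\item[(c)] For fixed $j$, $s$ and $\eta>0$ and for large $n$, a $j$-uniform hypergraph with $n$ vertices and $\eta n^j$ edges contains a complete $j$-partite $j$-uniform hypergraph with parts of size $s$ \cite{Erd64}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{thm: nonzero}]
In the $\lfloor n/q\rfloor$-blow-up of a cycle of length $q$, every cycle length is a multiple of $q$. No such length is congruent to $\ell$ modulo $k$, because $q$ divides $k$ but not $\ell$. This digraph is Eulerian and has $q\lfloor n/q\rfloor^2\geqslant n^2/(2q)$ arcs for large $n$.

Now let $D$ be Eulerian with $e(D)\geqslant7n^2/q$. Deleting the arcs of a cycle leaves an Eulerian digraph. By (a), we can keep deleting cycles of length less than $q$ while more than $6n^2/q$ arcs remain. This produces at least $n^2/q^2$ arc-disjoint cycles, and at least $n^2/q^3$ of them have the same length $j<q$. By (b), $D$ has at least $\eta n^j$ cycles of length $j$, where $\eta>0$ depends only on $k$.

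A random partition of $V(D)$ shows that there are disjoint sets $U_1,\ldots,U_j$ such that at least $j^{-j}\eta n^j$ of these cycles have the form $u_1u_2\ldots u_ju_1$ with $u_i\in U_i$. Apply (c) to their vertex sets. We find the $k$-blow-up of a cycle of length $j$ in $D$, and hence cycles of lengths $j,2j,\ldots,kj$. Finally, $\gcd(j,k)$ is a divisor of $k$ smaller than $q$, so it divides $\ell$. One of these lengths is therefore congruent to $\ell$ modulo $k$.
\end{proof}

We close with two remarks and two problems. First, the proofs of Theorems~\ref{thm: main}, \ref{thm: permanent} and \ref{thm: count} use only the existence of a free $k$-labelling. Suppose that the arcs carry labels $\gamma(uv)$ from any group of order $k$, and take $\varphi_{uv}(x)=\gamma(uv)x$. The three theorems then hold with cycles whose labels multiply to the identity in place of $(0\bmod k)$-cycles.

Second, Theorem~\ref{thm: main} can be applied repeatedly. The arcs of any Eulerian digraph with maximum degree $\Delta\geqslant1$ split into $(0\bmod k)$-cycles and fewer than $\frac52n\sqrt{(k-1)\Delta}$ further arcs. By Theorem~\ref{thm: order}, the size of this remainder is optimal up to a constant factor in the range stated there.

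Our results give orders of magnitude only. They do not determine a leading constant, and they give no new value of the undirected constants $c_{\ell,k}$.

\begin{problem}
For fixed $k$, does $\exE(n,0,k)/n^{3/2}$ converge, and if so, to what limit?
\end{problem}

A positive answer to the next question would explain the exponents $1$ and $\frac32$ at once. Applied to symmetric digraphs, it would give $c_{0,k}=O(k)$ for $k\geqslant3$. Combined with \cite{HMSSY}, it would give $\exE(n,0,k)=O(\sqrt k\,n^{3/2})$.

\begin{problem}
Can every $n$-vertex digraph without $(0\bmod k)$-cycles be made acyclic by deleting $O(kn)$ arcs?
\end{problem}

\end{document}
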